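# A short proof of the constant-angle theorem for isoparametric hypersurfaces in $\mathbb S^n\times\mathbb R^m$ and $\mathbb H^n\times\mathbb R^m$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof that a connected isoparametric hypersurface of $\mathbb S^n\times\mathbb R^m$ or $\mathbb H^n\times\mathbb R^m$, $n\ge2$, has constant angle function. The Jacobian of the normal flow is an exponential polynomial. Replacing each polynomial coefficient by its constant term gives the Jacobian of a horizontal slice, rescaled according to the angle. This confines the angle to a finite set. The same identity gives a short proof of the classification. We also treat $\mathbb S^1\times\mathbb R^m$.

## 1. Introduction

Let $M$ be $\mathbb S^n$ with $n\ge1$ or $\mathbb H^n$ with $n\ge2$, and put $c=1$ or $c=-1$ accordingly. Let $m\ge1$. Subscripts $1$ and $2$ refer to the two factors of $M\times\mathbb R^m$. For a hypersurface $\Sigma$ with unit normal $N=(N_1,N_2)$, put
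$$a=|N_1|,\qquad b=|N_2|.$$
The *angle function* of $\Sigma$ is $C=a^2-b^2=2a^2-1$.

Following [9], call $\Sigma$ *isoparametric* if it is an open part of a regular level set of a globally defined smooth function $F$ with
$$|\nabla F|^2=\varphi(F),\qquad \Delta F=\psi(F),$$
where $\varphi$ is smooth and $\psi$ is continuous. Call $\Sigma$ *locally isoparametric* if, near each of its points, the signed distance $u$ from $\Sigma$ satisfies $\Delta u=h(u)$ for some function $h$. Equivalently, the nearby parallel hypersurfaces have constant mean curvature. The first condition implies the second: take $u=\int\varphi(F)^{-1/2}\,dF$.

**Theorem A.** *Every connected isoparametric hypersurface of $M\times\mathbb R^m$ has constant angle function. If $n\ge2$, it suffices that the hypersurface be locally isoparametric.*

**Theorem B.** *A complete hypersurface as in Theorem A is one of the following:*

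1. *$K\times\mathbb R^m$, where $K\subset M$ has constant principal curvatures ($K$ is a point if $n=1$);*
2. *$M\times K$, where $K\subset\mathbb R^m$ has constant principal curvatures;*
3. *$\{(e^{i(\theta+\langle y,v\rangle)},y):y\in\mathbb R^m\}\subset\mathbb S^1\times\mathbb R^m$, where $\theta\in\mathbb R$ and $v\neq0$;*
4. *$\{(x,y):a\beta(x)+b\langle y,v\rangle=0\}\subset\mathbb H^n\times\mathbb R^m$, where $\beta$ is the signed distance from a horosphere, $|v|=1$, and $a,b>0$ are constants with $a^2+b^2=1$.*

*In particular, it has constant principal curvatures.*

### Previous work

Theorems A and B are Theorems 1.1 and 1.4 of Tan, Xie and Yan [9]. They follow work of Urbano [10] and Gao, Ma and Yao [6] on products of surfaces, and of de Lima and Pipoli [4] on the case $m=1$. The argument in [9] turns the derivatives of a Jacobi determinant into a linear system of order $(m+1)n-1$. It analyses that system with Kac matrices and generalized Vandermonde determinants, separately for even and odd $n$.

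De Lima and Pipoli [5] proved the constant-angle theorem for all non-flat products of two space forms of dimension at least two, also by reduction to an algebraic problem. They obtained the classification without completeness, and they report gaps in [9]. Chen, Liu and Yang [2, §§7–8] then simplified the arguments of [5] and [9], treating the Jacobi determinant as a holomorphic function. Theirs is the most recent simplification known to us.

### What is new

Our contribution is the proof. The Jacobi determinant is the standard starting point [2, 3, 4, 5, 9]. A two-variable version is used by Li, Tan and Yao [7] for hypersurfaces already known to have constant angle.

The step we believe to be new is the **slice identity** (4) below, which holds before anything is known about the angle. It discards every entry of the shape operator that involves the Euclidean factor. What remains is an elementary fact about hypersurfaces of $M$ itself.

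For $n\ge2$, the proof of Theorem A uses only the Jacobi equation, the Gauss and Codazzi equations in $M$, and the linear independence of the functions $r^ke^{\lambda r}$. It needs no recurrences, rank computations, growth estimates or parity distinction, and no coefficient of the full determinant is computed.

Section 2 contains this proof, and Section 3 treats $n=1$. Section 4 proves Theorem B. Section 5 shows that one more paragraph gives the constant-angle theorem in the generality of [2, 5].

## 2. Proof of Theorem A for $n\ge2$

Put $\omega=1$ if $c=-1$ and $\omega=i$ if $c=1$, and let
$$\operatorname{cs}t=\cosh\omega t,\qquad \operatorname{sn}t=\omega^{-1}\sinh\omega t .$$
For a hypersurface $K\subset M$ with shape operator $S$, the Jacobian of the normal flow at $x\in K$ is
$$J_x(t)=\det(\operatorname{cs}t\;I-\operatorname{sn}t\;S_x).$$
The following lemma is essentially a special case of Cartan's formula [1]. We prove it directly.

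**Lemma.** *Suppose that $K$ is connected and that none of the functions $J_x$ has a complex zero. Then $c=-1$ and $S=\pm I$, so that $J_x(t)=e^{\mp(n-1)t}$. In particular, on no hypersurface of $M$ are all the $J_x$ constant in $t$.*

*Proof.* A principal curvature $\kappa$ contributes to $J_x$ the factor
$$\tfrac12(1-\kappa/\omega)e^{\omega t}+\tfrac12(1+\kappa/\omega)e^{-\omega t},$$
which has a complex zero unless $\kappa=\pm\omega$. Since $\kappa$ is real, $c=-1$ and $S^2=I$.

Hence $\nabla_XS$ anticommutes with $S$, so $\langle(\nabla_XS)Y,Z\rangle=0$ whenever $Y,Z$ lie in the same eigenspace. By Codazzi's equation this expression is symmetric in $X,Y,Z$. Among any three eigenvectors, two have the same eigenvalue, so $\nabla S=0$.

The two eigendistributions are therefore parallel. If both were nonzero, a plane spanned by one vector from each would have sectional curvature $0$. Gauss's equation gives $-1+(1)(-1)=-2$ instead. So $S=\pm I$. $\square$

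It suffices to prove that $a$ is locally constant. We therefore replace $\Sigma$ by a small connected piece, near which $\Delta u=h(u)$, and take $N=\nabla u$.

**Step 1: the Jacobian does not depend on the point.** Let $D_p(r)$ be the Jacobian at $p$ of the normal flow $p\mapsto\exp_p(rN)$. The first variation of volume gives
$$D_p'(r)/D_p(r)=\Delta u(\exp_p rN)=h(r),\qquad D_p(0)=1. \tag{1}$$
So, for small $r$, the function $D_p(r)=D(r)$ is independent of $p$.

**Step 2: it determines the Jacobian of each slice.** Let $p=(x,y)\in\Sigma$ be a point with $a=a(p)>0$. Near $x$, the slice $\Sigma_y=\{x':(x',y)\in\Sigma\}$ is a hypersurface of $M$, whose unit normal at $x$ is $N_1/a$. Let $W$, $S$ and $J_p$ be its tangent space, shape operator and Jacobian at $x$. Since $M\times\{y\}$ is totally geodesic, the shape operator of $\Sigma$ has the form
$$A=\begin{pmatrix}aS&B\\ B^{T}&E\end{pmatrix}\qquad\text{on }T_p\Sigma=W\oplus W^\perp .$$

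The differential of the normal flow sends $X$ to the value at $r$ of the Jacobi field with initial value $X$ and initial derivative $-AX$. The Jacobi operator
$$X\longmapsto c\,(a^2X_1-\langle X_1,N_1\rangle N_1)$$
equals $ca^2I$ on $W$ and $0$ on $W^\perp$, and it is parallel along the normal geodesic. Solving the Jacobi equation in a parallel frame gives $D(r)=G_p(r,ar)$, where
$$G_p(r,t)=\det\begin{pmatrix}\operatorname{cs}t\;I-\operatorname{sn}t\;S&-a^{-1}\operatorname{sn}t\;B\\ -rB^{T}&I-rE\end{pmatrix}. \tag{2}$$
At $r=0$ this matrix is block triangular, so $G_p(0,t)=J_p(t)$.

The first $n-1$ rows are linear in $e^{\omega t}$ and $e^{-\omega t}$, and the other rows are polynomial in $r$. Thus $G_p(r,t)=\sum_{|j|<n}q_j(r)e^{j\omega t}$, with polynomials $q_j$ depending on $p$. Consequently
$$D(r)=\sum_{|j|<n}q_j(r)\,e^{j\omega ar},\qquad J_p(ar)=\sum_{|j|<n}q_j(0)\,e^{j\omega ar}. \tag{3}$$

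A function on an interval has at most one expression as a finite sum $\sum_\lambda Q_\lambda(r)e^{\lambda r}$ with distinct $\lambda\in\mathbb C$ and polynomials $Q_\lambda$. Write $D$ in this form. Then (3) gives the slice identity
$$\boxed{\,J_p\big(a(p)\,r\big)=\sum_\lambda Q_\lambda(0)\,e^{\lambda r}\quad\text{whenever }a(p)>0.\,} \tag{4}$$
Its right side does not depend on $p$.

**Step 3: the angle takes finitely many values.** If $a\equiv0$, we are done. Otherwise the open set $\{a>0\}$ contains a piece of a slice, so by the Lemma the right side of (4) is not constant. Fix $\lambda\ne0$ with $Q_\lambda(0)\ne0$. By (3), at each point with $a>0$ we have $\lambda=j\omega a$ for some integer $j$ with $0<|j|<n$. Hence
$$a(\Sigma)\subset\Big\{0,\ |\lambda|,\ \frac{|\lambda|}{2},\ \dots,\ \frac{|\lambda|}{n-1}\Big\}.$$
Since $a$ is continuous and $\Sigma$ is connected, $a$ is constant. $\blacksquare$

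**Remark.** Some geometric input such as the Lemma is necessary. Take $c=-1$, $n=3$, $S=\operatorname{diag}(1,-1)$, $B=0$ and $E=0$ in (2). Then $D(r)=e^{-ar}e^{ar}=1$ for every $a$. So the form of the Jacobi matrix alone does not prevent $D$ from being a polynomial, as is asserted for odd $n$ in [9, §4]. The Lemma shows that such data cannot occur on an open set.

## 3. Theorems A and B for $n=1$

Here the global function $F$ is needed, since small round spheres in $\mathbb S^1\times\mathbb R^m$ are locally isoparametric and have nonconstant angle. As in [9], we pass to the universal cover and use Segre's classical theorem [8]:

> A complete connected locally isoparametric hypersurface of Euclidean space is a hyperplane or a tube $\{d=\rho\}$, where $\rho>0$ and $d$ is the distance from an affine subspace $L$ of codimension $k+1\ge2$.

Lift $F$ to a function on $\mathbb R^{m+1}$ with period $2\pi e_0$. Let $\widetilde\Sigma$ be a component of a regular level set whose projection contains $\Sigma$. If $\widetilde\Sigma$ is a hyperplane, the angle is constant and the projection is of type 1, 2 or 3.

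Suppose that $\widetilde\Sigma=\{d=\rho\}$. We show that $e_0$ is parallel to $L$. This gives $a\equiv0$ and type 2.

Replacing $F$ by $-F$ if necessary, assume that $\nabla F$ points outward along $\widetilde\Sigma$. Gradient lines of $F$ are straight, because $\nabla_{\nabla F}\nabla F=\frac12\varphi'(F)\nabla F$. Parametrize each outward normal ray by $t=d\ge\rho$. Up to the first critical point of $F$, the restriction $f(t)$ of $F$ to the ray solves $f'=\sqrt{\varphi(f)}>0$. So this solution and the first critical radius $R\le\infty$ are the same for all rays, and $F=f(d)$ on $\{\rho\le d<R\}$.

Fix one ray, and let $f$ and $g$ be the restrictions of $F$ and $\Delta F$ to the whole ray. Both are smooth, and on $[\rho,R)$ they satisfy
$$f''=\tfrac12\varphi'(f),\qquad g=\tfrac12\varphi'(f)+\frac{k}{t}f'.$$
Suppose that $R<\infty$. Then $f'(R)=0$. Also $f''(R)\ne0$, since otherwise uniqueness for the first equation would make $f$ constant on $[\rho,R]$. The second equation now gives $g'(R)=kf''(R)/R\ne0$. Thus $g$ is injective near $R$, while $f$ has a strict extremum there. This contradicts $g=\psi(f)$.

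So $R=\infty$, and $F>f(\rho)$ wherever $d>\rho$. For $z\in\widetilde\Sigma$, periodicity then gives $d(z+2\pi je_0)\le\rho$ for all $j\in\mathbb Z$. Hence $e_0$ is parallel to $L$. $\blacksquare$

## 4. Proof of Theorem B for $n\ge2$

By Theorem A, $a$ and $b$ are constant. A geodesic of a product has constant speed in each factor, so near any point of $\Sigma$,
$$|\nabla_1u|^2=a^2,\qquad|\nabla_2u|^2=b^2. \tag{5}$$

If $b=0$, then $u$ is locally independent of $y$. So $\Sigma$ is locally $K\times\mathbb R^m$ with $K$ locally isoparametric. In a space form this is equivalent to $K$ having constant principal curvatures [1]. By completeness, $\Sigma$ contains each fibre $\{x\}\times\mathbb R^m$ that it meets, so it is of type 1. In the same way, $a=0$ gives type 2.

Now let $a,b>0$, and work near a point of $\Sigma$.

**Both partial Laplacians are functions of $u$.** By (4), $J_p=J$ is independent of $p$. By (5), $u(\cdot,y)/a$ is the signed distance in $M$ from the slice $\Sigma_y$. The first variation formula in (1), applied in $M$, gives
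$$\Delta_1u=h_1(u),\qquad h_1(r)=a\,\frac{J'(r/a)}{J(r/a)}.$$
Hence $\Delta_2u=h_2(u)$, where $h_2=h-h_1$.

To find $h_2$, fix $x$. Then $u(x,\cdot)/b$ is the signed distance from a hypersurface of $\mathbb R^m$. Let $\mu_1,\dots,\mu_{m-1}$ be its principal curvatures at one point. Its Jacobian there is $\prod_l(1-\mu_lt)$, so
$$h_2(r)=-b\sum_l\frac{\mu_l}{1-\mu_lr/b}.$$
Thus $h_1$ extends to a meromorphic function on $\mathbb C$ with period $2\pi ia/\omega$, while $h_2$ extends to a rational function vanishing at infinity.

**Both are constant.** Write $u_j=\partial u/\partial y_j$. Apply $\frac12\Delta_2$ to the first equation of (5), and apply $\frac12\Delta_1$ and $\frac12\Delta_2$ to the second. Since $\partial/\partial y_j$ commutes with the gradients and Laplacians of both factors, we obtain
$$
\begin{aligned}
\textstyle\sum_j|\nabla_1u_j|^2+a^2h_2'(u)&=0,\\
\textstyle\sum_j|\nabla_1u_j|^2+b^2h_1'(u)&=0,\\
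\textstyle\sum_j|\nabla_2u_j|^2+b^2h_2'(u)&=0.
\end{aligned}\tag{6}
$$
(These Bochner identities take the place of the matrix equations in [5, §3] and [9, §3].)

The first two give $a^2h_2'=b^2h_1'$ on an interval, and hence on $\mathbb C$. A periodic rational function that vanishes at infinity is zero. Therefore $h_1'=h_2'=0$.

**Conclusion.** By (6), every $u_j$ is constant, so $\nabla_2u=bv$ for a fixed unit vector $v$. Since $J'/J$ is constant, $J$ has no complex zero. By the Lemma, $c=-1$ and the slices have $S=\pm I$, so they are pieces of horospheres. Thus, locally,
$$u(x,y)=a\beta(x)+b\langle y,v\rangle,$$
where $\beta$ is the signed distance from a horosphere. An additive constant has been absorbed by passing to a parallel horosphere.

The right side is real analytic on all of $\mathbb H^n\times\mathbb R^m$. Its zero set is an analytic graph over $\mathbb H^n\times v^\perp$, so two such zero sets coincide if they share an open piece. The connected hypersurface $\Sigma$ is therefore an open part of a single one. Being complete, it is the whole of it. This is type 4.

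Finally, the Hessian of $u$ shows that type 4 has principal curvatures $0$, with multiplicity $m$, and one of $\pm a$, with multiplicity $n-1$. Type 3 is totally geodesic, and types 1 and 2 clearly have constant principal curvatures. $\blacksquare$

## 5. Two curved factors

The argument of Section 2 also gives the remaining cases of the constant-angle theorem of [2, 5].

**Proposition.** *Let $n\ge2$, and let $M'$ be an $m$-dimensional space form of curvature $c'\ne0$. Every connected locally isoparametric hypersurface of $M\times M'$ has constant angle function.*

*Proof.* Work on a small connected piece, and put $\omega'=\sqrt{-c'}$. Step 1 is unchanged. Where $0<a<1$, the space $W^\perp$ is the sum of a line, on which the Jacobi operator vanishes, and the tangent space $W'$ of the slice in $M'$, on which it equals $c'b^2I$. In the rows of (2) belonging to $W'$, replace the coefficients $1$ and $r$ by $\cosh\omega's$ and $(b\omega')^{-1}\sinh\omega's$. The determinant becomes
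$$G_p(r,t,s)=\sum_{|j|<n,\ |l|<m}q_{jl}(r)\,e^{j\omega t+l\omega's},$$
with polynomials $q_{jl}$. As before, $D(r)=G_p(r,ar,br)$ and $J_p(t)=G_p(0,t,0)$.

For integers $(j,l)\ne(0,0)$ and any $\lambda\in\mathbb C$, the equation $j\omega a+l\omega'b=\lambda$ has at most two solutions on the circle $a^2+b^2=1$. So there is a finite set $Z\supset\{0,1\}$ such that, for $a\notin Z$, the exponents $j\omega a+l\omega'b$ of $G_p(r,ar,br)$ are distinct and no nonzero one occurs in $D$. On the open set $\{a\notin Z\}$ we then have $q_{jl}=0$ for $(j,l)\ne(0,0)$, so every $J_p$ is constant. By the Lemma this open set is empty. Hence $a$ takes finitely many values and is constant. $\blacksquare$

## References

1. É. Cartan, *Familles de surfaces isoparamétriques dans les espaces à courbure constante*, Ann. Mat. Pura Appl. 17 (1938), 177–191.
2. J. Chen, X. Liu, W. Yang, *Isoparametric submanifolds in products of space forms*, arXiv:2609.37739.
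3. M. Domínguez-Vázquez, J. M. Manzano, *Isoparametric surfaces in $\mathbb E(\kappa,\tau)$-spaces*, arXiv:1803.06154.
4. R. F. de Lima, G. Pipoli, *Isoparametric hypersurfaces of $\mathbb H^n\times\mathbb R$ and $\mathbb S^n\times\mathbb R$*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (2026), arXiv:2411.11506.
5. R. F. de Lima, G. Pipoli, *Isoparametric hypersurfaces in products of simply connected space forms*, arXiv:2511.12527.
6. D. Gao, H. Ma, Z. Yao, *Isoparametric hypersurfaces in product spaces of space forms*, arXiv:2309.15387.
7. H. Li, R. Tan, Z. Yao, *Complete classification of isoparametric hypersurfaces in $\mathbb H^m\times\mathbb H^n$*, arXiv:2609.34876.
8. B. Segre, *Famiglie di ipersuperficie isoparametriche negli spazi euclidei ad un qualunque numero di dimensioni*, Atti Accad. Naz. Lincei Rend. (6) 27 (1938), 203–207.
9. H. Tan, Y. Xie, W. Yan, *Isoparametric hypersurfaces in $\mathbb S^n\times\mathbb R^m$ and $\mathbb H^n\times\mathbb R^m$*, arXiv:2511.07782.
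10. F. Urbano, *On hypersurfaces of $\mathbb S^2\times\mathbb S^2$*, Comm. Anal. Geom. 27 (2019), 1381–1416.
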